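\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Xr}{X^{\rm ref}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Continuous time limit without stopping]{Continuous time limit of ensemble Kalman filters with unbounded nonlinear coefficients: the optimal rate in law, without stopping and uniformly in time}
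\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the convergence of the Ensemble Square Root Filters and the Ensemble Kalman Filter to their Kalman-Bucy counterparts for Lipschitz, unbounded model and observation operators. In this setting, order $1/2$ in the step size was known up to stopping times and on finite horizons. We prove without stopping that the square root filters converge in every $L^r$, and that the law of the ensemble given the observations converges at order $1/2$ in Wasserstein distance. For stable filters the latter estimate is uniform in time. This covers dissipative models which are not contractive. The order $1/2$ is optimal. For the filter with perturbed observations we obtain the same order under additional assumptions, and a logarithmic rate in general.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
We consider the problem of estimating a signal $\Xr$ from observations $Y$, where
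\begin{align}
\dd\Xr_t&=f(\Xr_t)\dd t+Q^{\frac12}\dd W_t,\qquad \Xr_t\in\R^d,\\
\dd Y_t&=g(\Xr_t)\dd t+C^{\frac12}\dd V_t,\qquad Y_t\in\R^p.\label{Y}
\end{align}
Throughout, $f$ and $g$ are globally Lipschitz and may be unbounded, the covariances $Q$ and $C$ are positive definite, and $Y_0=0$. Ensemble Kalman methods carry $M\ge2$ particles and insert their empirical covariances into the Kalman formulas. They are run in discrete time, as the Ensemble Kalman Filter (EnKF, \cite{burgers}) or as an Ensemble Square Root Filter (ESRF, \cite{tippett}). Much of their analysis concerns two systems of stochastic differential equations instead, the Ensemble Kalman-Bucy Filter (EnKBF) and the Ensemble Transform Kalman-Bucy Filter (ETKBF), see \cite{bergemann,bishop}. To pass from one description to the other, one needs a quantitative limit theorem as the step size $h$ tends to zero.

Lange and Stannat proved such theorems for the EnKF with bounded $f$ and $g$ \cite{LS1}, and for ESRF with linear observations and deterministic model perturbations \cite{LS2}. The present setting is that of Lange \cite{lange}. Let $\bX^a_k$ and $\bX_t$ be the discrete-time and the continuous-time ensemble, driven by the same Brownian motions, and let $t_k=kh$. Theorems 4.2 and 4.3 of \cite{lange} give
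\begin{equation}\label{old}
\E\Big[\max_{t_k\le T\wedge\tau}|\bX^a_k-\bX_{t_k}|^2\Big]\le\mathcal C(T,n,m_n)\,h .
\end{equation}
Here $\tau$ is the first time at which the trace of one of the two covariance matrices exceeds $n$, or the squared distance of $\bX_t$ from the signal exceeds $m_n$. The constant diverges with $n$, $m_n$ and $T$, and estimates that are global in time are left open in \cite[Section 5]{lange}. For the related ensemble Kalman inversion, \cite{BSWW} obtains convergence in probability for nonlinear maps and convergence in moments for linear ones. Time-uniform error bounds such as \cite{DT,CSW} concern the limit $M\to\infty$ in linear models, while \cite{TMK} proves boundedness and ergodicity for fixed $h$ and linear observations.

In this paper we remove the stopping times and, for stable filters, the finite horizon. There are two obstacles. The drift is cubic in the ensemble, and for nonlinear $g$ the update may push the mean away from the signal, so moment bounds are not evident. Moreover the coefficients need not be globally monotone, and then moment bounds do not guarantee an algebraic rate \cite{HHJ}. We address the second point by noting that the noise inside a filter is generated by the user, whereas $Y$ is given. We therefore compare the \emph{conditional laws of the two ensembles given $Y$}, and write $\cW_Y$ for their $1$-Wasserstein distance. For the ESRF, with any $M\ge2$, we prove the following.
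\begin{enumerate}
\item For all Lipschitz $f$ and $g$, the ensembles in \eqref{old} converge in every $L^r$ without stopping (Theorem \ref{same}).
\item For all Lipschitz $f$ and $g$, the whole trajectories on $[0,T]$ satisfy $\E[\cW_Y^2]\le\mathcal C(T)h$. In addition, \eqref{old} holds without stopping once a suitable drift of size $\sqrt h$ is added to the model noise of the ETKBF (Theorem \ref{finite}).
\item If the filter satisfies a Lyapunov condition, then
\[
\sup_{k\ge0}\E\big[\cW_Y(\bX^a_k,\bX_{t_k})^2\big]\le\mathcal Ch
\]
(Theorem \ref{uniform}). We verify the condition for arbitrary Lipschitz $g$ when $f$ is sufficiently dissipative at large distances. For bounded or linear $g$ we verify it, in particular, for every $f$ that is a bounded perturbation of $-bx$, $b>0$.
\item In the scalar case, the order in $h$ is attained for every non-affine $g$, provided $f$ and $g$ are smooth (Theorem \ref{sharp}).
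\end{enumerate}
For the EnKF we obtain the same order for bounded and for certain linear $g$, in part only for large $M$. For general $g$ we obtain an unstopped, but only logarithmic, rate.

The moment bounds rest on the fact that the squared gain is exactly what the update removes from the ensemble spread, up to a term of favourable sign. The comparison uses a feedback control whose cost is measured by relative entropy. This device is known from generalized couplings \cite{KS,HT}, from the spring coupling of \cite{FG} and from \cite{AC}, and the singular control that makes two solutions meet is as in \cite{wang}. Here the control acts on the model noise only, so that the observations can be held fixed, and its strength grows with the state.

Sections \ref{cont} and \ref{disc} introduce the continuous-time and the discrete-time algorithms with the estimates that we need for them. Section \ref{limit} contains the main theorems. The auxiliary results are proved in the appendices.

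\subsection{Notation}
We write $|\cdot|$ for the Euclidean and the Frobenius norm, $\|\cdot\|$ for the spectral norm and $\|\cdot\|_r$ for the norm of $L^r(\PP)$. Ensembles $\bx=(x^{(1)},\dots,x^{(M)})$ carry the norm $|\bx|^2=\frac1M\sum_i|x^{(i)}|^2$, and matrices act on them member by member. For a pair $z=(\xi,\bx)$ of a signal value and an ensemble, $|z|^2=|\xi|^2+|\bx|^2$ and $\langle z\rangle=(1+|z|^2)^{1/2}$.

Constants $c$ and those implied by $\lesssim$ may depend on the model, the algorithm, $M$, the exponents, the length $T$ of the time interval if there is one and, in the theorems, the initial law. They never depend on $h$. We always take $h\le1$ below a threshold that depends on the same quantities.

The filters use Brownian motions $W^{(i)},V^{(i)}$, $1\le i\le M$, and start from a common ensemble $\bX_0$. All Brownian motions, $\Xr_0$ and $\bX_0$ are independent, and they generate the filtration $(\cF_t)$. We assume that $z_0=(\Xr_0,\bX_0)$ satisfies $\E e^{\vartheta_0|z_0|^2}<\infty$ for some $\vartheta_0>0$, as Gaussian and deterministic initial values do. Put
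\[
\bW=(W^{(i)})_i,\qquad \bV=(V,V^{(1)},\dots,V^{(M)}),\qquad \cE=\sigma(\Xr_t,\bV_t:t\ge0).
\]
Let $\cW$ be the $1$-Wasserstein distance. We write $\cW_Y(\zeta,\zeta')$ and $\cW_\cE(\zeta,\zeta')$ for the distance between the conditional laws of $\zeta$ and $\zeta'$ given $Y$ and given $\cE$. By convexity,
\begin{equation}\label{convex}
\cW_Y\le\E[\cW_\cE\mid Y].
\end{equation}
Sequences of ensembles carry the metric $\max_k|\bx_k-\bx_k'|$. If the metric is truncated at $1$, we write $\overline\cW$.

\section{Continuous-time ensemble filtering algorithms}\label{cont}
\noindent
For an ensemble $\bx$ let $\bar x$ and $\bar g$ be the averages of $x^{(i)}$ and $g(x^{(i)})$. With $E=[x^{(i)}-\bar x]_{i=1}^M$ and $\cG=[g(x^{(i)})-\bar g]_{i=1}^M$ define
\[
P=\frac{EE^T}{M-1},\qquad A=\frac{E\cG^T}{M-1},\qquad\Gamma=\frac{\cG\cG^T}{M-1},\qquad K=AC^{-1}.
\]
Both continuous-time filters have the form
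\begin{equation}\label{KB}
\dd X^{(i)}_t=f(X^{(i)}_t)\dd t+Q^{\frac12}\dd W^{(i)}_t+K(\bX_t)\big(\dd Y_t+\chi C^{\frac12}\dd V^{(i)}_t-g^{(i)}(\bX_t)\dd t\big).
\end{equation}
The EnKBF has $\chi=1$ and $g^{(i)}(\bx)=g(x^{(i)})$. The ETKBF has $\chi=0$ and $g^{(i)}(\bx)=\frac12(g(x^{(i)})+\bar g)$. After inserting \eqref{Y} we abbreviate this system as
\begin{equation}\label{SDE}
\dd\bX_t=B(\Xr_t,\bX_t)\dd t+\Sigma(\bX_t)\dd\bV_t+Q^{\frac12}\dd\bW_t .
\end{equation}
Since $E$ and $\cG$ are Lipschitz in $\bx$ and vanish at $0$,
\begin{equation}\label{lip}
|B(z)-B(z')|\lesssim(\langle z\rangle+\langle z'\rangle)^2|z-z'|,\qquad
|\Sigma(\bx)-\Sigma(\bx')|\lesssim(|\bx|+|\bx'|)|\bx-\bx'|,
\end{equation}
and $K$ satisfies the same bound as $\Sigma$.

\subsection{Well-posedness and controlled filters}
Equation \eqref{SDE} has a unique global strong solution \cite[Section 2.1]{lange}. By \cite{karandikar}, the solution of an equation with Lipschitz coefficients driven by a continuous semimartingale is a Borel function of the initial value and the driving path, and this function does not depend on the law of the driver. By truncation the same is true of \eqref{KB}. In particular, the conditional laws of $\bX$ given $Y$ and given $(\Xr,Y)$ coincide.

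A \emph{control} is a progressively measurable, locally square integrable process $u$ in $\R^{dM}$. The \emph{controlled filter} $\bZ$ solves \eqref{SDE} with $\bW$ replaced by $\bW+\int u\,\dd t$. It uses the same observations as $\bX$. Our first lemma bounds the effect of a control on the conditional law. We write $\Ent$ for relative entropy.

\begin{lemma}\label{entropy}
Let $\bX$ and $\bZ$ be the filter and the controlled filter on $[s,t]$, with the same $\cF_s$-measurable initial value. Let $\mu$ and $\mu'$ be the laws of their paths given $\cE$, and let $I=\int_s^t|u_v|^2\dd v$. Then $\Ent(\mu'|\mu)\le\frac M2\E[I\mid\cE]$. If $\Phi\ge0$ is a function of the path, which may also depend measurably on $\cE$, then for $r\ge1$
\begin{equation}\label{pinsker}
\Big\|\int\Phi\,\dd|\mu'-\mu|\Big\|_r\lesssim\|I^{\frac12}\|_{2r}\big(\|\Phi(\bX)\|_{2r}+\|\Phi(\bZ)\|_{2r}\big).
\end{equation}
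\end{lemma}

\noindent
The second lemma shows that a small control suffices to follow an approximate solution. No exponential moments enter.

\begin{lemma}\label{track}
Let $\tau$ be a stopping time with values in $[s,s+T]$ and let $\zeta$ be $\cF_s$-measurable. Suppose that on $[s,\tau]$ the It\^o process $\bU$ satisfies
\begin{equation}\label{defect}
\dd\bU_t=\big(B(\Xr_t,\bU_t)+\beta_t\big)\dd t+\big(\Sigma(\bU_t)+\varsigma_t\big)\dd\bV_t+Q^{\frac12}\dd\bW_t .
\end{equation}
Put
\[
\varepsilon_r=\|\bU_s-\zeta\|_r+\sup_{t\ge s}\big\|(|\beta_t|+|\varsigma_t|)1_{t<\tau}\big\|_r,\qquad
w_r=1+\sup_{t\ge s}\big\|(|\Xr_t|+|\bU_t|)1_{t<\tau}\big\|_r,
\]
and assume $\varepsilon_2<\infty$. There is a control, vanishing after $\tau$, such that the controlled filter with $\bZ_s=\zeta$ satisfies, for all $r\ge2$,
\begin{equation}\label{trackbound}
\Big\|\sup_{s\le t\le\tau}|\bU_t-\bZ_t|\Big\|_r\lesssim\varepsilon_r,\qquad
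\sup_t\|u_t\|_r\lesssim(w_{4r}+\varepsilon_{4r})^3\varepsilon_{4r}.
\end{equation}
If $\beta=\varsigma=0$ and $\tau=s+1$, one can achieve in addition that $\bZ_{s+1}=\bU_{s+1}$.
\end{lemma}

\subsection{Forgetting of the initial ensemble}
Let $\Pi_{s,t}(\bx)$ be the law given $\cE$ of the solution of \eqref{SDE} at time $t$, when it is started from $\bx$ at time $s$. We write $\E_z$ when signal and ensemble start from the point $z$.

\begin{lemma}\label{forget}
Suppose that there are a continuous function $\cV(z)\ge\langle z\rangle^8$ and $c_0,\gamma>0$ with
\begin{equation}\label{lyapcont}
\E_z\cV(\Xr_t,\bX_t)\le c_0\big(1+e^{-\gamma t}\cV(z)\big)\qquad\text{for all }z,t.
\end{equation}
Then there is $\gamma'>0$ such that, for the signal started at any $\xi$ and for all $\bx,\bx',t$,
\[
\E\big[\cW(\Pi_{0,t}(\bx),\Pi_{0,t}(\bx'))^4\big]\lesssim e^{-\gamma't}\big(\cV(\xi,\bx)+\cV(\xi,\bx')\big).
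\]
\end{lemma}

\noindent
The three lemmas are proved in Appendix \ref{appcont}.

\section{Discrete-time ensemble filtering algorithms}\label{disc}

\subsection{Algorithms}
Let $t_k=kh$ and $L=\lfloor T/h\rfloor$, and let $\Delta Y_k$, $\Delta W^{(i)}_k$, \dots\ denote increments over $[t_{k-1},t_k]$. Starting from $\bX^a_0=\bX_0$, the filters alternate between a forecast and an analysis step:
\begin{align}
X^{(i),f}_k&=X^{(i),a}_{k-1}+hf(X^{(i),a}_{k-1})+Q^{\frac12}\Delta W^{(i)}_k,\label{forecast}\\
X^{(i),a}_k&=X^{(i),f}_k+K_k\big(\Delta Y_k+\chi C^{\frac12}\Delta V^{(i)}_k-hg^{(i)}(\bX^f_k)\big)+\mathcal R^{(i)}_k,\label{analysis}
\end{align}
where $S_k=C+h\Gamma(\bX^f_k)$ and $K_k=A(\bX^f_k)S_k^{-1}$. For the EnKF, $\chi$ and $g^{(i)}$ are those of the EnKBF and $\mathcal R_k=0$. By an ESRF we mean any algorithm in which $\chi$ and $g^{(i)}$ are those of the ETKBF and $\mathcal R_k$ is a measurable function of $h$ and $\bX^f_k$ such that
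\begin{equation}\label{ESRF}
\sum_i\mathcal R^{(i)}_k=0,\qquad|\mathcal R_k|\lesssim h^2(1+|\bX^f_k|)^5,\qquad P^a_k=P^f_k-hK_kS_kK_k^T .
\end{equation}
Here $P^a_k=P(\bX^a_k)$ and $P^f_k=P(\bX^f_k)$. This class contains the three filters treated in \cite{lange}, as we check in Appendix \ref{appESRF}. In terms of the forecast quantities, the adjustment and transform filters (EAKF/ETKF) use
\begin{equation}\label{ETKF}
E^a=E\Big({\rm Id}+\frac h{M-1}\cG^TC^{-1}\cG\Big)^{-\frac12},
\end{equation}
and the unperturbed filter of \cite{WH} uses
\begin{equation}\label{WH}
E^a=E-hAN\cG,\qquad N=S^{-\frac12}\big(C^{\frac12}+S^{\frac12}\big)^{-1}.
\end{equation}
The EnKF is always compared with the EnKBF, and an ESRF with the ETKBF. We put $z_k=(\Xr_{t_k},\bX^a_k)$.

\subsection{Moment bounds}
For $q\ge2$ we say that (M$_q$) holds if $\max_{k\le L}\E|z_k|^q$ is bounded uniformly in $h$. For linear observations $g(x)=Gx$ we put $H=C^{-1/2}G$ and consider the condition
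\begin{equation}\label{O1}
|Hf(x)|\le c(1+|Hx|),
\end{equation}
which is automatic if $G$ is injective.

\begin{theorem}\label{moments}
Let $T>0$ and $q\ge2$.
\begin{enumerate}
\item[(a)] Every ESRF satisfies {\rm(M$_q$)}.
\item[(b)] The EnKF satisfies {\rm(M$_q$)} if $g$ is bounded. It also does so if $g$ is linear, \eqref{O1} holds and $M\ge6q$.
\item[(c)] The EnKF always satisfies $\PP[\max_{k\le L}|z_k|>R]\lesssim(\log R)^{-\alpha}$ for $R\ge2$ and every $\alpha<M+1$.
\end{enumerate}
\end{theorem}

\noindent
That perturbed observations produce heavier tails than square root updates is known for the continuous-time linear filters \cite{bishop}.

\subsection{Stability}
We say that (S$_q$) holds if there are a continuous function $\cV(z)\ge\langle z\rangle^q$ with $\E\cV(z_0)<\infty$ and constants $c_0,\gamma,h_0>0$ such that
\begin{equation}\label{lyap}
\E_z\cV(z_k)\le c_0\big(1+e^{-\gamma t_k}\cV(z)\big)\qquad\text{for all }z,\ k\ge0,\ h\le h_0 .
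\end{equation}

\begin{theorem}\label{stable}
Let $q\ge2$ and suppose that for some $a,b>0$
\begin{equation}\label{D}
(x-y)\cdot(f(x)-f(y))\le a-b|x-y|^2 .
\end{equation}
\begin{enumerate}
\item[(a)] For arbitrary Lipschitz $g$, every ESRF satisfies {\rm(S$_q$)} if $b\ge b_0$. The threshold $b_0$ depends on $q$, $a$, $|f(0)|$, $\|C^{-1/2}g\|_{\rm Lip}$, $Q$ and $\vartheta_0$, but not on $M$ or $\|f\|_{\rm Lip}$.
\item[(b)] Let $g$ be bounded, or linear with \eqref{O1} and $Hx\cdot Hf(x)\le a-b|Hx|^2$. Then {\rm(S$_q$)} holds for every ESRF, and for the EnKF if $M\ge6q$.
\end{enumerate}
\end{theorem}

\noindent
Both theorems are proved in Appendix \ref{appmom}. Condition \eqref{D} allows arbitrarily strong local expansion. The condition on $H$ is a version of the observable energy criterion of \cite{TMK}. Part (b) applies with every matrix $G$ if $f$ is a bounded perturbation of a negative multiple of the identity. An example is the partially observed Lorenz-96 model with its quadratic term cut off outside an arbitrarily large ball.

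\section{Continuous time limit}\label{limit}
\noindent
We first record that the discrete-time filter is close to an approximate solution of \eqref{SDE}. The proof is in Appendix \ref{appinterp}.

\begin{lemma}\label{interp}
Let $s$ be a grid point and $\tau$ a stopping time with values among the grid points of $[s,s+T]$. Put $\zeta=\bX^a_{s/h}$ and
\[
m_q=\|\langle z_{s/h}\rangle\|_q+\max_{t_k\ge s}\|\langle z_k\rangle1_{t_k<\tau}\|_q .
\]
There is a process $\bU$ of the form \eqref{defect} with $\bU_s=\zeta$ such that, for $r\ge2$,
\[
\Big\|\max_{s\le t_k\le\tau}|\bX^a_k-\bU_{t_k}|\Big\|_r+\varepsilon_r\lesssim\sqrt h\,m_{15r}^{15},\qquad
\Big\|\sup_{s\le t\le\tau}|\bU_t|\Big\|_r+w_r\lesssim m_{3r}^3 .
\]
Consequently the controlled filter of Lemma \ref{track} satisfies
\begin{equation}\label{shadow}
\Big\|\max_{s\le t_k\le\tau}|\bX^a_k-\bZ_{t_k}|\Big\|_r\lesssim\sqrt h\,m_{15r}^{15},\qquad\sup_t\|u_t\|_r\lesssim\sqrt h\,m_{60r}^{60}.
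\end{equation}
\end{lemma}

\noindent
We begin with the coupling used in \cite{lange}, in which both filters have the same Brownian motions. The first assertion below is essentially contained in \eqref{old}, and we include its short proof.

\begin{theorem}\label{same}
For the EnKF and every ESRF, $h^{-1/2}\max_{k\le L}|\bX^a_k-\bX_{t_k}|$ is bounded in probability as $h\to0$. For every ESRF and every $r\ge1$,
\[
\lim_{h\to0}\E\Big[\sup_{t\le T}|\bX^a_{\lfloor t/h\rfloor}-\bX_t|^r\Big]=0 .
\]
\end{theorem}

\begin{proof}
If (M$_{15r}$) holds for some $r\ge2$, Lemma \ref{interp} with $s=0$ and $\tau=t_L$ gives
\begin{equation}\label{maxmom}
\Big\|\max_{k\le L}|\bX^a_k|\Big\|_r\lesssim1 .
\end{equation}
Let $\tau_R=t_L\wedge\min\{t_k:|z_k|>R\}$. By \eqref{maxmom} and Theorem \ref{moments}(a),(c), $\PP[\tau_R<t_L]\to0$ as $R\to\infty$, uniformly in $h$. Apply Lemma \ref{interp} with $\tau=\tau_R$, so that $m_q\lesssim R$, and set
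\[
\tau'=\tau_R\wedge\inf\{t:|\Xr_t|+|\bX_t|\ge R\ \text{ or }\ |\bU_t-\bX_t|\ge1\}.
\]
Before $\tau'$ the Lipschitz constants in \eqref{lip} are bounded. The Burkholder-Davis-Gundy (BDG) and Gronwall inequalities therefore yield $\E\sup_{t\le\tau'}|\bU_t-\bX_t|^2\le c_Rh$. Hence
\[
\PP[\tau'<t_L]\le c_Rh+\PP[\tau_R<t_L]+\PP\Big[\sup_{t\le T}(|\Xr_t|+|\bX_t|)\ge R\Big],
\]
and the first assertion follows by choosing $R$ large. Since $\bX$ is continuous, the supremum in the second assertion tends to zero in probability. By Fatou's lemma, \eqref{maxmom} implies
\begin{equation}\label{maxcont}
\Big\|\sup_{t\le T}|\bX_t|\Big\|_r<\infty .
\end{equation}
For an ESRF, \eqref{maxmom} and \eqref{maxcont} hold for all $r$, and uniform integrability concludes the proof.
\end{proof}

\noindent
The next theorem gives the rate without stopping.

\begin{theorem}\label{finite}
Let $f,g$ be Lipschitz, $M\ge2$, $T>0$ and $r\ge2$. Every ESRF satisfies
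\begin{equation}\label{main1}
\Big\|\cW_Y\big((\bX^a_k)_{k\le L},(\bX_{t_k})_{k\le L}\big)\Big\|_r\lesssim\sqrt h .
\end{equation}
Moreover there is a control $u$ such that the controlled filter with $\bZ_0=\bX_0$ satisfies
\begin{equation}\label{main2}
\Big\|\max_{k\le L}|\bX^a_k-\bZ_{t_k}|\Big\|_r+\sup_{t\le T}\|u_t\|_r\lesssim\sqrt h .
\end{equation}
Both statements hold for the EnKF under {\rm(M$_{120r}$)}, in particular if $g$ is bounded. Without further assumptions the EnKF satisfies, for every $\alpha<M+1$,
\begin{equation}\label{main3}
\E\Big[\overline\cW_Y\big((\bX^a_k)_{k\le L},(\bX_{t_k})_{k\le L}\big)\Big]\lesssim\big(\log\tfrac1h\big)^{-\alpha}.
\end{equation}
\end{theorem}

\begin{proof}
Assume (M$_{120r}$), which holds for an ESRF by Theorem \ref{moments}. Then \eqref{shadow} with $s=0$ and $\tau=t_L$ gives \eqref{main2}, even with $2r$ in place of $r$. Let $\mu,\mu'$ be as in Lemma \ref{entropy}, and let $\Phi$ be the maximum of the norm of a path over $t_0,\dots,t_L$. The triangle inequality and Kantorovich duality give
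\begin{equation}\label{triangle}
\cW_\cE\big((\bX^a_k)_k,(\bX_{t_k})_k\big)\le\E\Big[\max_{k\le L}|\bX^a_k-\bZ_{t_k}|\,\Big|\,\cE\Big]+\int\Phi\,\dd|\mu'-\mu| .
\end{equation}
By \eqref{maxmom}, \eqref{maxcont} and \eqref{main2}, $\Phi(\bX)$ and $\Phi(\bZ)$ are bounded in $L^{2r}$. Now \eqref{main1} follows from \eqref{pinsker} and \eqref{convex}.

For \eqref{main3} use $\tau=\tau_R$, the truncated metric and $\Phi=1$. The same argument and Theorem \ref{moments}(c) bound the left-hand side by a multiple of $R^{60}\sqrt h+(\log R)^{-\alpha}$. Take $R=h^{-1/240}$.
\end{proof}

\noindent
We now remove the finite horizon.

\begin{theorem}\label{uniform}
Let $f,g$ be Lipschitz, and suppose that the EnKF or an ESRF satisfies {\rm(S$_{240}$)}. Then there is a constant $\mathcal C$ such that for all small $h$
\[
\sup_{k\ge0}\E\big[\cW_Y(\bX^a_k,\bX_{t_k})^2\big]\le\mathcal Ch .
\]
In particular this holds in all cases of Theorem \ref{stable} with $q=240$.
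\end{theorem}

\begin{proof}
Fix $z$ and $t>0$ and let $h=t/k\to0$ in \eqref{lyap}. By Theorem \ref{same} and Fatou's lemma, the continuous-time filter satisfies \eqref{lyapcont} with the same $\cV$.

For a grid point $s$ let $\bX^{[s]}$ solve \eqref{SDE} on $[s,\infty)$ with initial value $\bX^a_{s/h}$. By \eqref{lyap} and \eqref{lyapcont},
\begin{equation}\label{hybrid}
\E\cV(\Xr_v,\bX^{[s]}_v)\lesssim1\qquad\text{uniformly in }s\le v.
\end{equation}
In particular $m_{240}\lesssim1$ in Lemma \ref{interp}, wherever the interval starts.

Fix $t=t_k$ and put $s_j=jh\lceil1/h\rceil$, so that $1\le s_{j+1}-s_j\le2$. Let $J$ be the largest $j$ with $s_j+1\le t$, or $J=0$ if there is none. Then $t-s_J\le3$ and
\begin{equation}\label{telescope}
\cW_\cE(\bX_t,\bX^a_k)\le\sum_{j<J}\cW_\cE\big(\bX^{[s_j]}_t,\bX^{[s_{j+1}]}_t\big)+\cW_\cE\big(\bX^{[s_J]}_t,\bX^a_k\big).
\end{equation}
For the last term we argue as in \eqref{triangle} on $[s_J,t]$, with $\Phi$ the norm of the endpoint. By \eqref{shadow}, \eqref{hybrid} and \eqref{pinsker}, its $L^2$-norm is $\lesssim\sqrt h$.

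Now let $j<J$ and write $s=s_j$, $s'=s_{j+1}$ and $s''=s'+1\le t$. We construct a controlled filter with $\bZ_s=\bX^{[s]}_s$. On $[s,s']$ we use the control of Lemma \ref{interp}, for which
\[
\|\bZ_{s'}-\bX^{[s']}_{s'}\|_{16}\lesssim\sqrt h,\qquad\sup_v\|u_v\|_4\lesssim\sqrt h .
\]
On $[s',s'']$ we use the last assertion of Lemma \ref{track} with $\bU=\bX^{[s']}$ and $\zeta=\bZ_{s'}$. There $\varepsilon_{16}\lesssim\sqrt h$, and $w_{16}\lesssim1$ by \eqref{hybrid}. Altogether
\begin{equation}\label{meet}
\bZ_{s''}=\bX^{[s']}_{s''},\qquad\sup_{s\le v\le s''}\|u_v\|_4\lesssim\sqrt h .
\end{equation}
Let $\mu$ and $\mu'$ be the laws of $\bX^{[s]}_{s''}$ and $\bX^{[s']}_{s''}$ given $\cE$. Abbreviate $\Pi=\Pi_{s'',t}$ and put
\[
\Phi(\bx)=\int\cW(\Pi(\bx),\Pi(\bx'))\,\mu(\dd\bx').
\]
If $F$ is $1$-Lipschitz, then $|\Pi F-\int\Pi F\,\dd\mu|\le\Phi$. Since $\mu'-\mu$ has total mass zero, it follows that
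\[
\cW_\cE\big(\bX^{[s]}_t,\bX^{[s']}_t\big)=\sup_F\int\Pi F\,\dd(\mu'-\mu)\le\int\Phi\,\dd|\mu'-\mu| .
\]
The measures $\mu,\mu'$ depend only on $\Xr$ and $\bV$ up to time $s''$. We may thus condition on $\cF_{s''}$ and apply Lemma \ref{forget}. With Jensen's inequality and \eqref{hybrid} this gives
\[
\E\int\Phi^4\,\dd(\mu+\mu')\lesssim e^{-\gamma'(t-s'')}\,\E\int\cV(\Xr_{s''},\cdot)\,\dd(\mu+\mu')\lesssim e^{-\gamma'(t-s'')}.
\]
By \eqref{meet} and \eqref{pinsker}, the $j$-th summand in \eqref{telescope} has $L^2$-norm $\lesssim\sqrt h\,e^{-\gamma'(t-s'')/4}$. The sum of these bounds is $\lesssim\sqrt h$, uniformly in $t$, and \eqref{convex} concludes the proof.
\end{proof}

\noindent
Weak errors are often of order $h$, so one might hope to improve the last two theorems. This is not possible. The discrete-time filters lack the Milstein term belonging to the observation noise, and that noise is not averaged out. As in \cite{KP}, the term is detected by the fluctuations of the discrete quadratic variation.

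\begin{theorem}\label{sharp}
Let $d=p=1$. Let $f$ and $g$ be smooth with bounded derivatives of all positive orders, and suppose that $g$ is not affine. Then for every ESRF, and for the EnKF if $g$ is bounded,
\[
\liminf_{h\to0}\ \frac1h\max_{t_k\le T}\E\big[\cW_Y(\bX^a_k,\bX_{t_k})^2\big]>0\qquad\text{for all }T>0,\ M\ge2 .
\]
\end{theorem}

\begin{proof}
Both ensembles have moments of all orders. Below, $O(\cdot)$ is meant in every $L^r$, uniformly in $k\le L$. Put $\partial=\sum_i\partial/\partial x^{(i)}$ and $\sigma=KC^{1/2}$, so that $V$ acts in \eqref{SDE} through the vector field $\sigma\partial$. We claim that there is $\varphi\in C_c^\infty(\R^M)$ with
\begin{equation}\label{nonzero}
\int_0^T\E\big[(\sigma\,\partial\sigma\,\partial\varphi)(\bX_t)\big]\dd t\ne0 .
\end{equation}
Otherwise the finite signed measure $\int_0^T\E[(\sigma\partial\sigma)(\bX_t)1_{\bX_t\in\cdot}]\dd t$ is invariant under translations along $\mathbf1=(1,\dots,1)$, and hence zero. The diffusion $(\Xr,\bX)$ is elliptic, so $\bX_t$ has full support and $\partial(\sigma^2)$ vanishes identically. But
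\[
\sigma(x\mathbf1+\epsilon\mathbf v)=\epsilon^2C^{-\frac12}g'(x)P(\mathbf v)+O(\epsilon^3).
\]
Thus $(g')^2$ is constant and $g$ is affine, a contradiction.

Let $\mathcal L$ be the generator of $(\Xr,\bX)$. For $\bx_k=\bX_{t_k}$ and for $\bx_k=\bX^a_k$ define
\[
F_k=\varphi(\bx_k)-\varphi(\bx_{k-1})-h\mathcal L\varphi(\Xr_{t_{k-1}},\bx_{k-1}),\qquad\eta_k=(\Delta V_k)^2-h .
\]
We show that
\begin{equation}\label{expand}
\E[F_k\mid\cF_{t_{k-1}}]=O(h^2),\qquad\E[F_k\eta_k]=h^2\,\E\psi(\bx_{k-1})+O(h^{\frac52}),
\end{equation}
with $\psi=\sigma\partial(\sigma\partial\varphi)$ in the first case and $\psi=\sigma^2\partial^2\varphi$ in the second.

In the first case, the first relation is Dynkin's formula applied twice. Further, $F_k$ equals the martingale part of the increment of $\varphi(\bX)$ up to $O(h^{3/2})$, and $\eta_k=2\int_{t_{k-1}}^{t_k}(V_t-V_{t_{k-1}})\dd V_t$. Hence
\[
\E[F_k\eta_k]=2\int_{t_{k-1}}^{t_k}\E\big[(\sigma\partial\varphi)(\bX_t)(V_t-V_{t_{k-1}})\big]\dd t+O(h^{\frac52}).
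\]
By It\^o's formula the integrand is $(t-t_{k-1})\E\psi(\bX_{t_{k-1}})+O(h^{3/2})$, which gives the second relation.

In the second case, Taylor expansion of \eqref{forecast}--\eqref{analysis} at $z_{k-1}$ gives $\bX^a_k-\bX^a_{k-1}=N_1+N_2+N_3+O(h^2)$, where
\[
N_1=\Sigma\Delta\bV_k+Q^{\frac12}\Delta\bW_k,\qquad N_2=hB+\big(\nabla\Sigma\cdot Q^{\frac12}\Delta\bW_k\big)\Delta\bV_k .
\]
The term $N_3=O(h^{3/2})$ consists of linear and cubic expressions in the Brownian increments within the step, so it is odd under their joint change of sign. Therefore
\[
F_k=\nabla\varphi\cdot N_1+\Big(\nabla\varphi\cdot N_2+\tfrac12\nabla^2\varphi(N_1,N_1)-h\mathcal L\varphi\Big)+N_3'+O(h^2)
\]
with $N_3'$ odd. Odd terms contribute to neither relation in \eqref{expand}. The bracket has conditional mean zero. Its only part correlated with $\eta_k$ is $\frac12\sigma^2\partial^2\varphi\,(\Delta V_k)^2$, and $\E[(\Delta V_k)^2\eta_k]=2h^2$. This proves \eqref{expand}.

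Let $\Xi=h^{-1/2}\sum_{k=1}^L\eta_k=O(1)$. By \eqref{expand}, orthogonality of martingale differences and Theorem \ref{same}, in both cases
\[
\E\Big[\Xi\sum_{k=1}^LF_k\Big]=\sqrt h\int_0^T\E\psi(\bX_t)\dd t+o(\sqrt h).
\]
By \eqref{nonzero} the two expectations differ by at least $c\sqrt h$ with $c>0$. On the other hand,
\[
\sum_{k=1}^LF_k=\varphi(\bx_L)-\varphi(\bx_0)-h\sum_{k<L}\mathcal L\varphi(\Xr_{t_k},\bx_k),
\]
and $\mathcal L\varphi(\xi,\cdot)$ has Lipschitz constant $\lesssim1+|\xi|$. Condition on $(\Xr,Y)$. This determines $\Xi$, and the conditional laws of both ensembles are their laws given $Y$. By the Cauchy-Schwarz inequality the difference of the two expectations is thus $\lesssim\max_{k\le L}\|\cW_Y(\bX^a_k,\bX_{t_k})\|_2$.
\end{proof}

\section{Discussion and Conclusion}
\noindent
Given the observations, the ETKBF describes the distribution of every square root filter of the form \eqref{ESRF} with an error of order $\sqrt h$. This requires no localization and no assumption on $f$ and $g$ beyond Lipschitz continuity. It also makes precise the universality of the ETKBF suggested in \cite{lange}. For stable filters the error does not accumulate in time. Some stability is necessary: for $f(x)=x$, $g=0$ and a nonzero initial mean, the difference of the expected ensemble means is unbounded for every $h$.

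The results have the following limits. For identical Brownian motions we prove convergence in $L^r$ but no rate in $L^r$. For the EnKF with general unbounded $g$ we prove only \eqref{main3}, and we do not claim that this rate is optimal. The exponent $240$, and the resulting condition $M\ge1440$ for the EnKF, do not depend on the model or the dimension and have not been optimized. Finally, our constants depend on $M$, and the control needs the positivity of $Q$, which is also assumed in \cite{lange}.

\appendix
\section{Results on the continuous-time filters}\label{appcont}

\subsection{Proof of Lemma \ref{entropy}}
The law of a Brownian motion plus an adapted drift has relative entropy, with respect to Wiener measure, at most half the expected squared Cameron-Martin norm of the drift \cite[Proposition 1]{lehec}. We apply this to the increments of $\bW$ after $s$, conditionally on $\cF_s\vee\cE$. Under this conditioning, $\bX$ and $\bZ$ are the same Borel function of $\bW$ and of $\bW+\int u$. Relative entropy decreases under measurable maps and is jointly convex, which gives the first claim. The factor $M$ comes from our norm on ensembles.

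The Hellinger distance satisfies $\int(\sqrt{\dd\mu'}-\sqrt{\dd\mu})^2\le\Ent(\mu'|\mu)$, see \cite[Section 2.4]{tsybakov}. By the Cauchy-Schwarz inequality,
\[
\int\Phi\,\dd|\mu'-\mu|\le\Ent(\mu'|\mu)^{\frac12}\Big(2\int\Phi^2\,\dd(\mu+\mu')\Big)^{\frac12}.
\]
The inequalities of H\"older and Jensen now give \eqref{pinsker}.\qed

\subsection{Proof of Lemma \ref{track}}
Let $D=\bU-\bZ$ and $\Lambda=1+|\Xr|+|\bU|+|\bZ|$, and choose the feedback
\[
Q^{\frac12}u_t=\Lambda_t^3D_t1_{t<\tau}.
\]
The equation for $\bZ$ has locally Lipschitz coefficients and thus a solution up to an explosion time. On $[s,\tau]$,
\[
\dd D=\big(B(\Xr,\bU)-B(\Xr,\bZ)+\beta-\Lambda^3D\big)\dd t+\big(\Sigma(\bU)-\Sigma(\bZ)+\varsigma\big)\dd\bV .
\]
By \eqref{lip}, the differences of $B$ and of $\Sigma$ are $\lesssim\Lambda^2|D|$ and $\lesssim\Lambda|D|$. For every $c$ there is $c'$ with $c\Lambda^2\le\Lambda^3+c'$. It\^o's formula and Young's inequality therefore give
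\[
\dd|D|^r+\Lambda^3|D|^r\dd t\le c\big(|D|^r+|\beta|^r+|\varsigma|^r\big)\dd t+\dd\mathcal N
\]
with a local martingale satisfying $\dd[\mathcal N]\lesssim|D|^r(\Lambda^3|D|^r+|\varsigma|^r)\dd t$. After localization, Gronwall's lemma yields
\[
\sup_t\E|D_{t\wedge\tau}|^r+\E\int_s^\tau\Lambda^3|D|^r\dd t\lesssim\varepsilon_r^r .
\]
The BDG and Young inequalities then give $\E\sup|\mathcal N|\le\frac12\E\sup|D|^r+c\varepsilon_r^r$. Hence $\E\sup|D|^r\lesssim\varepsilon_r^r$, uniformly in the localization. This excludes explosion and proves the first bound in \eqref{trackbound}. The second follows from $\Lambda\le1+|\Xr|+2|\bU|+|D|$ and H\"older's inequality.

For the last assertion put $\widetilde D_t=D_t/(s+1-t)$ and choose $Q^{1/2}u=\Lambda^3D+\widetilde D$ on $[s,s+1)$. The singular terms in the equation for $\widetilde D$ cancel, leaving
\[
\dd\widetilde D=\Big(\frac{B(\Xr,\bU)-B(\Xr,\bZ)}{s+1-t}-\Lambda^3\widetilde D\Big)\dd t+\frac{\Sigma(\bU)-\Sigma(\bZ)}{s+1-t}\,\dd\bV .
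\]
The two quotients are $\lesssim\Lambda^2|\widetilde D|$ and $\lesssim\Lambda|\widetilde D|$. The argument above thus gives $\|\sup_{t<s+1}|\widetilde D_t|\|_r\lesssim\varepsilon_r$. It follows that $D_t\to0$ as $t\to s+1$, that $u$ has bounded paths, and that \eqref{trackbound} holds.\qed

\subsection{Proof of Lemma \ref{forget}}
We adapt the proof of Harris' theorem in \cite{HM} to a coupling which keeps $\cE$ fixed. Choose $t_*\ge1$ with $c_0e^{-\gamma t_*}\le\frac12$. Given $\cE$ and $(\bx_n,\bx'_n)$, draw $(\bx_{n+1},\bx'_{n+1})$ from the maximal coupling of $\Pi_{nt_*,(n+1)t_*}(\bx_n)$ and $\Pi_{nt_*,(n+1)t_*}(\bx'_n)$. Then $(\Xr_{nt_*},\bx_n,\bx_n')$ is a homogeneous Markov chain, the two ensembles stay equal once they have met, and their laws given $\cE$ are $\Pi_{0,nt_*}(\bx)$ and $\Pi_{0,nt_*}(\bx')$. The function $\bar\cV=\cV(\xi,\bx)+\cV(\xi,\bx')$ satisfies $\E\bar\cV_1\le\frac12\bar\cV_0+2c_0$ along the chain.

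Suppose that $\bar\cV_0\le8c_0$. Apply the last assertion of Lemma \ref{track} with $\zeta=\bx'$ and with $\bU$ the solution started at $\bx$. Both $\varepsilon_8$ and $w_8$ are bounded, so Lemma \ref{entropy} gives $\E\Ent(\Pi_{0,1}(\bx)|\Pi_{0,1}(\bx'))\le c$. Two probability measures overlap by at least $\frac12e^{-\Ent}$, see \cite[Section 2.4]{tsybakov}, and the overlap does not decrease under a Markov kernel. By Jensen's inequality, $\PP[\bx_1=\bx_1']\ge\delta:=\frac12e^{-c}$.

Let $\lambda=\delta/(4c_0)$ and $\mathcal U=(1+\lambda\bar\cV)1_{\bx\ne\bx'}$. For $\bx\ne\bx'$ we obtain
\[
\E\,\mathcal U_1\le
\begin{cases}
1-\frac\delta2+\frac\lambda2\bar\cV_0&\text{if }\bar\cV_0\le8c_0,\\[2pt]
1+\frac{3\lambda}4\bar\cV_0&\text{if }\bar\cV_0>8c_0 .
\end{cases}
\]
In both cases $\E\,\mathcal U_1\le\theta\,\mathcal U_0$ for a fixed $\theta<1$. Let ${\rm TV}_t\le1$ be the total variation distance of $\Pi_{0,t}(\bx)$ and $\Pi_{0,t}(\bx')$. It is nonincreasing in $t$, so $\E\,{\rm TV}_t\lesssim e^{-2\gamma't}\bar\cV_0$ for some $\gamma'>0$. Finally, by H\"older's inequality,
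\[
\cW(\Pi_{0,t}(\bx),\Pi_{0,t}(\bx'))^4\lesssim{\rm TV}_t^{\frac12}\Big(\int|\cdot|^8\,\dd\big(\Pi_{0,t}(\bx)+\Pi_{0,t}(\bx')\big)\Big)^{\frac12}.
\]
The Cauchy-Schwarz inequality and \eqref{lyapcont} finish the proof.\qed

\section{Kalman gain estimates and consistency}
\noindent
Since $K_k-K(\bX^f_k)=-hAS_k^{-1}\Gamma C^{-1}$ and $S_k\ge C$, we have
\begin{equation}\label{gain}
|K_k-K(\bX^f_k)|\lesssim h|\bX^f_k|^4 .
\end{equation}

\subsection{The standard square root filters}\label{appESRF}
These filters update the mean by $K_k(\Delta Y_k-h\bar g)$, so $\mathcal R_k=E^a-E+\frac h2K_k\cG$. Its columns sum to zero because those of $E$ and $\cG$ do.

For \eqref{ETKF}, the covariance identity in \eqref{ESRF} is Woodbury's formula. The bound on $\mathcal R_k$ follows from \eqref{gain} and $|(1+x)^{-1/2}-1+\frac x2|\le x^2$ for $x\ge0$.

For \eqref{WH} we have $P^a=P^f-hA(N+N^T-N(S-C)N^T)A^T$, and the middle factor equals $N(C^{1/2}+S^{1/2})^2N^T=S^{-1}$. The square root and the inverse are Lipschitz on uniformly positive definite matrices. Hence $|N-\frac12C^{-1}|\lesssim h|\Gamma|$, which together with \eqref{gain} bounds $\mathcal R_k$.

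\subsection{Proof of Lemma \ref{interp}}\label{appinterp}
Define $\bU$ by $\bU_s=\zeta$ and
\[
\dd\bU_t=B(z_{k-1})\dd t+\Sigma(\bX^a_{k-1})\dd\bV_t+Q^{\frac12}\dd\bW_t,\qquad t\in[t_{k-1},t_k).
\]
The bounds on $\sup|\bU|$ and $w_r$ follow from the BDG inequality and the cubic growth of the coefficients. Put $y_k=h^{-1}\int_{t_{k-1}}^{t_k}g(\Xr_t)\dd t$. The increment of $\bX^a_k-\bU_{t_k}$ in step $k$ is $\mathcal M_k+\mathcal D_k$, where
\begin{align*}
\mathcal M^{(i)}_k&=\big(K_k-K(\bX^a_{k-1})\big)C^{\frac12}\big(\Delta V_k+\chi\Delta V^{(i)}_k\big),\\
\mathcal D^{(i)}_k&=hK_k\big(y_k-g^{(i)}(\bX^f_k)\big)-hK(\bX^a_{k-1})\big(g(\Xr_{t_{k-1}})-g^{(i)}(\bX^a_{k-1})\big)+\mathcal R^{(i)}_k .
\end{align*}
The $\mathcal M_k$ are martingale differences, because $\Delta\bV_k$ is independent of $\cF_{t_{k-1}}\vee\sigma(\Delta\bW_k)$. Given $\cF_{t_{k-1}}$, every $L^r$-norm of $\bX^f_k-\bX^a_{k-1}$, and of $\Xr_t-\Xr_{t_{k-1}}$ for $t\in[t_{k-1},t_k]$, is $\lesssim\sqrt h\langle z_{k-1}\rangle$. By \eqref{lip}, \eqref{gain} and \eqref{ESRF}, the conditional norms of $\mathcal M_k$ and $\mathcal D_k$ are therefore $\lesssim h\langle z_{k-1}\rangle^4$ and $\lesssim h^{3/2}\langle z_{k-1}\rangle^5$. Multiply by $1_{t_{k-1}<\tau}$, sum, and use the BDG and Minkowski inequalities to get
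\[
\Big\|\max_{s\le t_k\le\tau}|\bX^a_k-\bU_{t_k}|\Big\|_r\lesssim\sqrt h\,m_{5r}^5 .
\]
Adding the increments within one step gives
\[
\big\||(\Xr_t,\bU_t)-z_{\lfloor t/h\rfloor}|1_{t<\tau}\big\|_r\lesssim\sqrt h\,m_{5r}^5 .
\]
Now \eqref{defect} holds with $\beta_t=B(z_{\lfloor t/h\rfloor})-B(\Xr_t,\bU_t)$ and $\varsigma_t=\Sigma(\bX^a_{\lfloor t/h\rfloor})-\Sigma(\bU_t)$. By \eqref{lip} and H\"older's inequality with three factors, $\varepsilon_r\lesssim\sqrt h\,m_{15r}^{15}$. Finally \eqref{shadow} follows from \eqref{trackbound}.\qed

\section{Moment and stability results}\label{appmom}

\subsection{Frequently used one-step estimates}
Let $N$ be a centered Gaussian vector with covariance $\mathsf S$ in a Euclidean space. For a vector $v$, $\lambda\ge0$, $r\ge1$ and $0\le2\vartheta\|\mathsf S\|<1$,
\begin{align}
\big\|\lambda+|v+N|^2\big\|_r&\le\lambda+|v|^2+\tr\mathsf S+2(r-1)\|\mathsf S\|,\label{G1}\\
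\E e^{\vartheta|v+N|^2}&\le\exp\Big(\vartheta\,\frac{|v|^2+\tr\mathsf S}{1-2\vartheta\|\mathsf S\|}\Big).\label{G2}
\end{align}
To see \eqref{G1}, let $N_t$ be a Brownian motion with $N_1=N$ and put $\Psi_t=\lambda+|v+N_t|^2$. It\^o's formula gives $\frac{\dd}{\dd t}\E\Psi_t^r\le r(\tr\mathsf S+2(r-1)\|\mathsf S\|)\E\Psi_t^{r-1}$, and H\"older's inequality turns this into the required bound on $\frac{\dd}{\dd t}\|\Psi_t\|_r$. For \eqref{G2}, diagonalize $\mathsf S$, integrate, and use $-\log(1-x)\le x/(1-x)$.

We write $\rho=\tr P$, $\ell=\|C^{-1/2}g\|_{\rm Lip}$ and $\kappa_k=|K_kC^{1/2}|$. Then
\[
\rho=\frac1{2M(M-1)}\sum_{i\ne j}|x^{(i)}-x^{(j)}|^2,\qquad|\bx|^2=|\bar x|^2+\frac{M-1}M\rho .
\]
Since $\|C^{1/2}S_k^{-1}C^{1/2}\|\le1$, we have $\kappa_k^2\le\rho^f_k\tr(C^{-1}\Gamma)\le\ell^2(\rho^f_k)^2$. If $g$ is bounded, then $\kappa_k^2\lesssim\rho^f_k$.

\emph{Forecast.} Under \eqref{D}, with $a'=2a+2|f(0)|^2/b+1$ and $h$ small, we have $2x\cdot f(x)\le a'-\frac32b|x|^2$ and
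\[
|x+hf(x)-y-hf(y)|^2\le(1-bh)|x-y|^2+a'h,\qquad|x+hf(x)|^2\le(1-bh)|x|^2+a'h .
\]
The forecast noise, both in $\bX^f_k$ and in $E(\bX^f_k)/\sqrt{M-1}$, has a covariance with trace $h\tr Q$ and norm at most $h\|Q\|$. Let $c_r=a'+(2r-1)\tr Q$. By \eqref{G1}, conditionally on $\cF_{t_{k-1}}$,
\begin{equation}\label{F}
\|\lambda+\rho^f_k\|_r\le\lambda+(1-bh)\rho^a_{k-1}+c_rh .
\end{equation}
The same bound relates $|\bX^f_k|^2$ to $|\bX^a_{k-1}|^2$. By the It\^o argument used for \eqref{G1}, it also relates $|\Xr_{t_k}|^2$ to $|\Xr_{t_{k-1}}|^2$. Without \eqref{D}, Lipschitz continuity gives these bounds with some $b<0$ and other constants. \emph{In the proof of Theorem \ref{moments}, $b$ denotes such a negative number.}

\emph{Analysis.} Condition on $\cF_{t_{k-1}}$, on $\bX^f_k$ and on the path of the signal. Then
\begin{equation}\label{A1}
\|\lambda+\rho^a_k\|_r\le\lambda+\rho^f_k-\theta_rh\kappa_k^2,\qquad\theta_r=1-\chi\frac{2(r-1)}{M-1}.
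\end{equation}
For an ESRF this holds pathwise, by \eqref{ESRF} and $S_k\ge C$. For the EnKF, $E^a/\sqrt{M-1}$ is Gaussian. The squared norm of its mean is
\[
\frac{|E-hK_k\cG|^2}{M-1}=\rho^f_k-h\tr\big(K_k(S_k+C)K_k^T\big)\le\rho^f_k-2h\kappa_k^2,
\]
and its covariance has trace $h\kappa_k^2$ and norm at most $h\kappa_k^2/(M-1)$. So \eqref{A1} follows from \eqref{G1}.

Under the same conditioning, $\bX^a_k$ is Gaussian with a covariance of trace $(1+\chi)h\kappa_k^2$. With $y_k$ as in Appendix \ref{appinterp}, its mean $\widetilde\bX_k$ satisfies
\begin{equation}\label{A2}
|\widetilde\bX_k|\le|\bX^f_k|+h\kappa_k\iota_k,\qquad\iota_k^2:=\frac1M\sum_i\big|C^{-\frac12}\big(y_k-g(X^{(i),f}_k)\big)\big|^2 .
\end{equation}
For the EnKF this is the triangle inequality. For an ESRF, the ensemble average moves by at most $h\kappa_k\iota_k$ and $\rho$ does not increase. If $g$ is linear, then $H({\rm Id}-hK_kG)=C^{1/2}S_k^{-1}C^{1/2}H$. Apply this to each member of the EnKF, or to the average of an ESRF together with $P^a_k\le P^f_k$. It gives
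\begin{equation}\label{A3}
|H\widetilde\bX_k|\le|H\bX^f_k|+ch\kappa_k|y_k| .
\end{equation}

\subsection{Proof of Theorems \ref{moments}(a) and \ref{stable}(a)}
For $0<\vartheta\le1$ and $\lambda\ge q^2/\vartheta$ put
\[
n(z)=(\lambda+|z|^2)^{\frac12},\qquad\cV_\vartheta(z)=e^{\vartheta\rho}\,n(z)^q,\qquad n_f=n(\Xr_{t_k},\bX^f_k).
\]
In the analysis step, the decrease of the first factor of $\cV_\vartheta$ compensates the growth of the second. Indeed, by \eqref{G1} and \eqref{A2}, the conditional expectation of $n(z_k)^q$ is at most
\begin{align*}
\big((n_f+h\kappa_k\iota_k)^2+qh\kappa_k^2\big)^{\frac q2}
&\le n_f^q\exp\Big(\frac{qh\kappa_k\iota_k}{n_f}+\frac{q^2h\kappa_k^2}{2\lambda}\Big)\\
&\le n_f^q\exp\Big(\vartheta h\kappa_k^2+\frac{hq^2\iota_k^2}{2\vartheta n_f^2}\Big).
\end{align*}
Since $\rho^a_k\le\rho^f_k-h\kappa_k^2$, the gain cancels and
\begin{equation}\label{three}
\E[\cV_\vartheta(z_k)\mid\cF_{t_{k-1}}]\le\E\Big[e^{\vartheta\rho^f_k}\cdot n_f^q\cdot\exp\Big(\frac{hq^2\iota_k^2}{2\vartheta n_f^2}\Big)\,\Big|\,\cF_{t_{k-1}}\Big].
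\end{equation}
We bound the conditional $L^3$-norms of the three factors. By \eqref{G2}, the first is at most
\[
\exp\big(\vartheta'\rho^a_{k-1}+2c_1h\big),\qquad\vartheta'=\vartheta\,\frac{1-bh}{1-6h\|Q\|}.
\]
By \eqref{F} for the ensemble and the signal, the second is at most
\[
\big(n(z_{k-1})^2-bh|z_{k-1}|^2+2c_{3q/2}h\big)^{\frac q2}.
\]
For the third, let $\omega$ be the supremum of $|Q^{1/2}(W_{t_k}-W_t)|$ over $[t_{k-1},t_k]$. On this interval the signal equation gives $|\Xr_t|\le2(|\Xr_{t_k}|+1+\omega)$ for small $h$. Hence $\iota_k\le\ell(5+2\omega)n_f$. For fixed $c$ and small $h$ we have $\E e^{ch\omega^2}\le(\E e^{c\omega^2})^h\le2^h$. So the third norm is at most $\exp(h(25q^2\ell^2/\vartheta+1))$. H\"older's inequality in \eqref{three} now yields
\begin{equation}\label{onestep}
\E[\cV_\vartheta(z_k)\mid\cF_{t_{k-1}}]\le\cV_{\vartheta'}(z_{k-1})\exp\Big(c_*h-\frac{qbh}2\,\frac{|z_{k-1}|^2}{\lambda+|z_{k-1}|^2}\Big),
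\end{equation}
where $c_*>0$ depends only on $q$, $\ell$, $Q$, an upper bound for $a'$ and a lower bound for $\vartheta$. Put $\bar\vartheta=\min(1,\vartheta_0/4)$. Since $\rho\le2|\bx|^2$, we have $\E\cV_{\bar\vartheta}(z_0)<\infty$.

For Theorem \ref{moments}(a), choose $c>0$ with $\vartheta'\le\vartheta e^{ch}$ and let $\lambda=q^2e^{cT}/\bar\vartheta$. Using \eqref{onestep} with $\vartheta=\bar\vartheta e^{-ct_k}$ in step $k$ gives $\E|z_k|^q\lesssim\E\cV_{\bar\vartheta}(z_0)$ for $k\le L$.

For Theorem \ref{stable}(a), take $\vartheta=\bar\vartheta$, $\lambda=q^2/\bar\vartheta$ and $\cV=\cV_{\bar\vartheta}$. Compute $c_*$ with $2a+2|f(0)|^2+1$ as the bound for $a'$, and let $b\ge b_0:=\max(1,6\|Q\|,8c_*/q)$. Then $\vartheta'\le\vartheta$. The exponent in \eqref{onestep} is at most $-c_*h$ if $|z_{k-1}|^2\ge\lambda$. Otherwise it is at most $c_*h$ and $\cV(z_{k-1})$ is bounded. Hence $\E[\cV(z_k)\mid\cF_{t_{k-1}}]\le e^{-c_*h}\cV(z_{k-1})+ch$, which implies \eqref{lyap}.\qed

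\subsection{Proof of Theorems \ref{moments}(b) and \ref{stable}(b)}
We first treat Theorem \ref{stable}(b), and set $H=0$ if $g$ is bounded. Start from a point $z$ and put $v(z)=1+\rho+|\xi|^2$. The assumption on $M$ gives $\theta_{3q}\ge0$. By \eqref{F} and \eqref{A1}, the $L^{3q}$-norms of $\rho^f_k$, $v(z_k)$ and $|y_k|^2$ are therefore
\[
\lesssim e_k:=1+e^{-bt_k}v(z).
\]
By the assumptions on $H$, the forecast bound \eqref{F} also holds for $|H\bX|^2$, with another constant. Further, $\kappa_k\lesssim\rho^f_k$ and $\iota_k\lesssim1+|y_k|+|H\bX^f_k|$. We use \eqref{G1}, \eqref{A2}, \eqref{A3}, H\"older's inequality and $(x+hy)^2\le(1+\frac{|b|}2h)x^2+chy^2$. For
\[
\alpha_k=\big\||H\bX^a_k|^2\big\|_q,\qquad\alpha'_k=\big\||\bX^a_k|^2\big\|_{q/2},\qquad\varrho=\big(1+\tfrac{|b|}2h\big)(1-bh)
\]
they give
\begin{equation}\label{cascade}
\alpha_k\le\varrho\,\alpha_{k-1}+ch\,e_k^3,\qquad\alpha'_k\le\varrho\,\alpha'_{k-1}+ch\,(e_k^4+\alpha_{k-1}^2).
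\end{equation}
Since $\varrho\le e^{-bh/2}$, we obtain successively
\[
\alpha_k\lesssim1+e^{-bt_k/4}\big(|H\bx|^2+v(z)^3\big),\qquad
\alpha'_k\lesssim1+e^{-bt_k/4}\big(|\bx|^2+|H\bx|^4+v(z)^6\big),
\]
with constants independent of $z$. Thus $\cV=(|\bx|^2+|H\bx|^4+v^6)^{q/2}$ satisfies \eqref{lyap}.

For Theorem \ref{moments}(b) the same recursions hold for $k\le L$ with $b<0$, and the forecast bound for $|H\bX|^2$ then needs only \eqref{O1}. They give $\E_z\cV(z_k)\lesssim\cV(z)$. If $g$ is bounded, no condition on $M$ is needed, since \eqref{A1} and $\kappa_k^2\lesssim\rho^f_k$ give $\|\rho^a_k\|_{3q}\le(1+ch)\|\rho^f_k\|_{3q}$.\qed

\subsection{Proof of Theorem \ref{moments}(c)}
We may assume $\alpha\ge2$. Let $r=\alpha/2$, so that $\theta_r>0$, and put $\Theta_k=h\sum_{j\le k}\kappa_j^2$. Use \eqref{A1} with $\lambda=\theta_r\Theta_k$ and then \eqref{F} with $\lambda=\theta_r\Theta_{k-1}$. This gives
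\[
\|\rho^a_k+\theta_r\Theta_k\|_r\le(1+ch)\|\rho^a_{k-1}+\theta_r\Theta_{k-1}\|_r+ch,
\]
and hence $\|\Theta_L\|_r\lesssim1$. Next let
\[
J_k=\exp\Big(-ch\sum_{j\le k}(1+\kappa_j)\Big)\Big(1+\sup_{t\le T}|\Xr_t|^2+|\bX^a_k|^2\Big).
\]
We have $\iota_k\le\ell(|\bX^f_k|+\sup_{t\le T}|\Xr_t|)$. By \eqref{A2} and \eqref{F}, if $c$ is large, $J_k-2\Theta_k$ is a supermartingale for the filtration $\cF_{t_k}\vee\sigma(\Xr)$. Optional stopping gives
\[
\PP\Big[\max_{k\le L}J_k>R\Big]\le\frac{\E J_0+2\E\Theta_L}R\lesssim\frac1R .
\]
If $\max_kJ_k\le R$ and $\max_k|z_k|>R$, then $c(T+\sqrt{T\Theta_L})\ge\log R$ by the Cauchy-Schwarz inequality. By Markov's inequality this has probability $\lesssim(\log R)^{-2r}$.\qed

\end{document}
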